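# Recognizing unit segment graphs is ∃ℝ-complete at degree five and large girth

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let USEG, SEG and POLY_k be the classes of intersection graphs of unit segments, of segments, and of polylines with at most k bends. All objects are closed and may touch or overlap. Requiring exactly k bends gives the same class, since tiny bends can be appended at an end.

**Previous results.**

- Recognizing SEG is ∃ℝ-complete (Kratochvíl and Matoušek [2]; see [9]). Schaefer [3] showed that this persists under a degree bound "in the double or triple digits".
- Hoffmann, Miltzow, Weber and Wulf [1] proved that recognizing USEG and POLY_k is ∃ℝ-complete. Their graphs have unbounded degree. They conjectured that bounded degree suffices, both for unit segments (their Conjecture 2) and for polylines.
- For graphs of large girth, Mustață and Pergel [4] proved NP-hardness at maximum degree 5 for USEG and 4 for SEG.

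We prove both conjectures in a stronger form.

**Theorem 1.** For every fixed g there is a polynomial-time reduction from an ∃ℝ-complete problem that maps yes-instances to unit segment graphs and no-instances to graphs that are not segment graphs. Every output is bipartite, has maximum degree at most 5, and has girth at least g.

Thus every class between USEG and SEG is ∃ℝ-hard to recognize on such graphs. For USEG and SEG the problem is ∃ℝ-complete, since membership is shown in [1]. In particular, Schaefer's degree bound drops to 5. We do not settle degrees 3 and 4.

**Theorem 2.** For every k ≥ 1, recognizing POLY_k is ∃ℝ-complete on graphs of maximum degree at most 12 log₂(k+1) + 20.

By a recent theorem of Karol, the order log k is optimal unless NP = ∃ℝ. Karol [5, Corollary 11] shows that every string graph of maximum degree Δ has a representation with at most 2^Δ(Δ−1)+1 crossings on each curve. Subdivide every edge of the planarization and apply Fáry's theorem. This gives a representation with at most Δ·2^{Δ+1} bends per curve. So for k ≥ Δ·2^{Δ+1}, recognizing POLY_k at degree Δ is string graph recognition, which is in NP [6].

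**Method and credit.** We replace each long line by a convex chain of many unit segments. A chain can only express inequalities in one direction, so Sections 3 and 4 build a hard problem of this one-sided kind. Sections 5–7 turn it into a graph.

The arithmetic follows the tradition of von Staudt and Mnëv [7]. We work near a known approximate solution, as in [12]. Section 8 combines the idea of exhausting bends by forced crossings [1, 11] with the doubling construction of [10].

**Conventions.** The reduction builds a degenerate *nominal* configuration, which exists for every instance. A rational number is *short* if it has O(log n) bits, where n is the input size.

A *generic* choice avoids polynomially many nontrivial algebraic equations of bounded degree, so it can be found among short rationals by search. Each nominal object results from boundedly many operations on short parameters. Hence all nominal coordinates are short, and nonzero distances between nominal points and lines are at least 1/poly(n).

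## 2. Two tools

Write [a,b,c] for the determinant of three vectors in ℝ³. A point (x,y) is the vector (x,y,1), and the line from u to v is u×v. A family (v′ᵢ) is a *faithful copy* of (vᵢ) if every nonzero determinant [vᵢ,vⱼ,vₖ] keeps its sign.

The first tool is a standard fact about weak maps of oriented matroids.

**Lemma 3.** Let (vᵢ) be finitely many nonzero vectors spanning ℝ³. Suppose that every zero-free sign pattern taken by a linear functional on (vᵢ) is also taken by one on (v′ᵢ). Then the nonzero determinants [vᵢ,vⱼ,vₖ] either all keep or all reverse their signs.

*Proof.* A basis admits all eight sign patterns, so it remains a basis. Consider two bases {i,j,k} and {i,j,l}. Let c and c′ be the linear dependencies among the four unprimed and the four primed vectors. Each is unique up to scale and is nonzero at k and l.

Choose signs tᵣ with tᵣc′ᵣ ≥ 0. No functional has pattern t on the primed vectors, so none has it on the unprimed ones. By Gordan's theorem, tᵣcᵣ ≥ 0 for all r after scaling c. Hence cₖcₗ and c′ₖc′ₗ have the same sign. By Cramer's rule, the ratio of the two determinants keeps its sign. Basis exchange finishes the proof. ∎

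**Staircases.** Fix a basis O,P,Q. Write a vector with three nonzero coordinates as z = λ(O+XP+YQ), and call ρ = Y/X its *slope*. For two such vectors, with D = λλ′[O,P,Q],

$$[P,z,z']=D(Y-Y'),\quad [Q,z,z']=D(X'-X),\quad [O,z,z']=DXX'(\rho'-\rho).\tag{1}$$

A faithful copy preserves the signs of all λ, X and Y.

A nominal *staircase* is a sequence z₁,…,z₂ₘ with Y₁=Y₂, X₂=X₃, Y₃=Y₄, …, X₂ₘ=X₁. The *staircase conditions* on a faithful copy are

$$|Y_1|<|Y_2|,\quad |X_2|<|X_3|,\quad\dots,\quad |X_{2m}|<|X_1|.$$

By (1), each condition prescribes the sign of one nominally vanishing determinant. Multiplying the conditions gives

$$|\rho_1\rho_3\cdots\rho_{2m-1}|<|\rho_2\rho_4\cdots\rho_{2m}|.\tag{2}$$

Conversely, if (2) holds and all conditions but the last hold with equality, then the last holds strictly. All of this remains true with every inequality reversed.

## 3. From order types to determinant signs

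We reduce from simple order type realizability, which is ∃ℝ-complete [7, 8, 9]. An instance χ prescribes a nonzero orientation for each triple of n points. The question is whether such points exist in the plane.

**Proposition 4.** From χ we can compute pairwise non-proportional short vectors, a 2-colouring of them, and constraints σ[A,B,C] > 0 with σ = ±1. Each constraint involves both colours, and its determinant is nominally zero. Moreover:

(a) If χ is realizable, the constraints have solutions arbitrarily close to the nominal vectors.

(b) If a faithful copy satisfies the constraints, χ is realizable.

*Proof.* Each orientation condition has the form

$$x_iy_j+x_jy_k+x_ky_i>x_jy_i+x_ky_j+x_iy_k.$$

If these conditions are solvable, they are solvable with all coordinates arbitrarily close to 2.

**Circuits.** Put x\* = x/(x−1). The identities

$$1-y=1/(1/y)^*,\qquad -y=y^*(1-y),\qquad x+y=x\bigl(1-(-y)(1/x)\bigr)$$

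give circuits for both sides of each condition using only xy, 1/x and x\*. The nominal value of a node is its value when all inputs equal 2. No nominal value is 0 or 1. On components of ℝ∖{0,1}, each operation is monotone in each argument.

Give each internal node h two variables h⁻ and h⁺. For an input, let both denote the input variable. Require h⁻ to be less than the minimum, and h⁺ greater than the maximum, of the operation over the intervals of its arguments. The nominal components determine which endpoints attain these extremes. For each orientation condition, with output nodes h and h′, require h⁻ > h′⁺.

Suppose these inequalities hold and every variable lies in its nominal component. By induction, the true value of h lies in [h⁻,h⁺], so χ is realizable. Conversely, if χ is realizable, there are solutions arbitrarily close to the nominal values.

Within the nominal components, each inequality at a node has the form

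$$|\psi(a)\psi(c)|\lessgtr|\psi(b)\psi(d)|,\tag{3}$$

as follows.

| z is compared with | ψ(t) | (a,c) | (b,d) |
|---|---|---|---|
| xy | t | (x,y) | (z,1) |
| 1/x | t | (x,z) | (1,1) |
| x\* | 1−t | (x,z) | (0,0) |

Nominally, ψ(a)ψ(c) = ψ(b)ψ(d) and a,c ∉ {b,d}.

**Vectors.** The vectors of the first colour are

$$O=(0,0,1),\quad R_0=(1,0,0),\quad R_1=(1,1,0),\quad R_\infty=(0,1,0).$$

Let t(z) be the projective coordinate of the line Oz in the pencil through O, normalized by t(Rₛ) = s. This definition also applies in a faithful copy. Slopes in the basis O,R₀,R∞ are proportional to t. Slopes in the basis O,R₁,R∞ are proportional to 1−t.

Represent the j-th variable, of nominal value x, by the vector (j,jx,1). Represent the constants 0 and 1 by R₀ and R₁. In a faithful copy, the t-value of each variable stays in its nominal component. Comparing two nominally equal values t(z), t(z′) amounts to prescribing the sign of [O,z,z′]. This encodes the output inequalities.

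For each inequality (3), add a staircase z₁,…,z₄ with nominal t-values a,b,c,d, using the basis that corresponds to ψ. Its four points are distinct because a,c ∉ {b,d}. Scaling their X and Y coordinates makes them distinct from all earlier points.

If (3) reads "<", impose the staircase conditions. Also require |ψ(t(zᵢ))| to be greater than |ψ(a)| and |ψ(c)| for i = 1,3, respectively, and less than |ψ(b)| and |ψ(d)| for i = 2,4. If (3) reads ">", reverse everything. By (2), these constraints imply (3), which proves (b).

For (a), choose four slopes that satisfy the four comparisons and (2). Place z₂,z₃,z₄ successively so that the first three staircase conditions are equalities. The fourth is then strict. Repeating the placement with sufficiently small errors in the required directions makes all four strict. ∎

## 4. A one-sided problem about rows

A *row* is a sequence of at least two points in order along a directed line. Its *span* is their convex hull. A *row system* consists of rows on distinct lines such that every point of a row is of one of two kinds.

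- A *free end* is an end of its row and lies on no other span.
- A *junction* belongs to exactly three rows and lies on no further span. One of the three is designated to *stop* there. It must be a three-point row with an end at the junction. The other two rows *pass* there, even if the junction is one of their ends.

No other point may lie on three spans. A placement φ of the row points is *faithful* if the points φ(u) and the lines φ(u)×φ(v) are both faithful copies of the nominal families.

**Proposition 5.** From χ we can compute a row system with short coordinates such that:

(a) If χ is realizable, the lines of the rows have arbitrarily small perturbations in which, at every junction, the two passing lines meet strictly to the left of the stopping line.

(b) If in some faithful placement every three points of a row, taken in order, turn strictly left, then χ is realizable.

*Proof.* Start from Proposition 4. Apply a generic linear map and rescale the vectors, adjusting the signs σ, so that each vector has the form (−m,1,−b). It represents the *base line* y = mx+b. After a translation, no two base lines meet in the strip |x| ≤ 1. Give each base line D a sign τ_D according to its colour.

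**The gadget.** Consider a constraint σ[A,B,C] > 0, with A above B above C in the strip. Put s_A = s_C = 1 and s_B = −1. The three signs τ_D are not all equal, so the signs στ_D s_D do not alternate. Hence some nearly vertical line L meets each D ∈ {A,B,C} at a point with

$$|x|<1/2,\qquad \operatorname{sign}x=\sigma\tau_Ds_D.\tag{4}$$

Let O = A×B, which also lies on C. Choose distinct points P,Q on L between A and B. In the basis O,P,Q, the lines A,B,C have distinct nonzero slopes α,β,γ. For large r, define a staircase by the following (X,Y)-coordinates:

$$c=r(\beta,\beta\gamma),\quad b=r(\gamma,\beta\gamma),\quad a=r(\gamma,\alpha\gamma),$$
$$c'=r(\alpha,\alpha\gamma),\quad b'=r(\alpha,\alpha\beta),\quad a'=r(\beta,\alpha\beta).$$

This is a Pappus configuration. The points a,a′ lie on A near L, and likewise b,b′ on B and c,c′ on C. We obtain six rows, with stopping ends in bold:

(**P**,b,c), (a,Q,**b**), (**a**,P,**c′**), (**Q**,b′,c′), (a′,P,**b′**), (**a′**,Q,**c**).

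Each of the eight points is bold exactly once.

In a faithful placement, let Â, B̂, Ĉ be the lines aa′, bb′, cc′, each directed from its nominally left point to its nominally right point. Put O = Â×B̂. Since [O,u,v] = [Â,B̂,u×v], we obtain a faithful copy of the staircase and its basis. In it, ρ(a)=ρ(a′) and ρ(b)=ρ(b′).

Thus (2) just compares ρ(c) with ρ(c′). By (1), one of its two directions is equivalent to σ[Â,B̂,Ĉ] > 0. Take the staircase conditions for that direction, and direct each of the six rows so that its condition says "turn left".

**General position.** Add the gadgets one at a time, with P,Q on no earlier line. The six new lines have three further crossings, of slopes βγ/α, αγ/β and αβ/γ. For generic P,Q, none of these is the slope of an earlier line through O. Indeed, as P moves along L towards A, the slope βγ/α becomes unbounded while the slopes of earlier lines stay bounded. The other two cases are symmetric.

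As r varies, the six lines rotate about P or Q, and their nine other crossings move along lines through O. A generic r therefore creates no unwanted triple point.

Finally, form one row on each base line D from its gadget points and two generic free ends near x = ±1. Direct it to the right if τ_D = 1 and to the left otherwise.

**Proof of (a).** Take nearby base lines that satisfy the constraints. In each gadget keep P and Q, choose c on C, and construct b,a,c′,b′,a′ by successive projections. Five staircase conditions are equalities, so the sixth is strict. Small errors in the projections make all six strict.

For a row with one stopping end, take the line through its other two points. For a row with two stopping ends, take the line through its middle point parallel to the chord between the ends. Each junction now lies on its two passing lines and strictly left of its stopping line.

**Proof of (b).** Each gadget gives σ[Â,B̂,Ĉ] > 0. On each base row, call the line through the two consecutive points that nominally straddle x = 0 its *central secant*. The central secants form a faithful copy of the base lines. By Proposition 4, it suffices to replace Â, B̂, Ĉ by central secants one at a time while preserving the inequality.

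Consider the row on D. Let W be the cross product of the current secants of the other two rows, in cyclic order. Take placed points u₁,u₂,u₃ of this row in nominal left-to-right order, and a row point w nominally off D. The Grassmann–Plücker identity gives

$$[u_1,u_2,W]\,\frac{[u_2,u_3,w]}{[u_1,u_2,w]}=[u_2,u_3,W]+[u_1,u_2,u_3]\,\frac{[u_2,W,w]}{[u_1,u_2,w]}.$$

By faithfulness, both fractions have their nominal signs. The first is positive. For D = A, the second has the sign of the height of B minus the height of C, and cyclically for D = B, C. So its sign is s_D. Also, [u₁,u₂,u₃] has sign τ_D.

The inequality therefore survives moving the secant to the left if στ_D s_D = 1, and to the right otherwise. By (4), this is the direction of the central secant. ∎

## 5. The graph

### 5.1 Triangles

For each row, take a flat *row triangle* on its left. Its base is the span, slightly prolonged beyond each passing end. At a stopping end, make the corner so narrow that it contains no ray of either passing line.

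Choose a generic *witness point* in every cell of the arrangement of all lines through two row points. Add a triangle with a corner at each witness. Let S consist of the junctions and all corners so far.

For each of the O(|S|²) partitions of S into two nonempty parts by a line, add two disjoint *separating triangles* that contain the parts in their interiors.

All choices are generic. Thus the sides lie on distinct lines. Away from junctions, triangle boundaries meet only in crossings of two sides.

The lines of all sides cut a large square into a subdivision 𝒜 with convex faces. Put M = 100g. After scaling by a polynomial factor, every edge of 𝒜 has length at least M, and every face F contains a point o_F at distance at least M from its boundary.

At each junction we use affine coordinates in which:

- the passing lines are the axes;
- the base of the stopping triangle leaves the origin in direction (1,1);
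- the other side of that triangle leaves into the first quadrant with slope greater than 1.

The passing triangle along the x-axis is the *target*. Let Σ₁ be the angle between the positive x-axis and the stopping triangle. Let Σ₂ be the angle between that triangle and the positive y-axis. Let Σ₃ be the fourth quadrant.

### 5.2 Links

Cut each triangle boundary into straight *links* of lengths in [0.9, 0.99]. The cut points are *hinges*. Every corner is a hinge, and every junction is a hinge of its target. In all other cases, a vertex of 𝒜 on the boundary is the midpoint of a link. The number of links along each edge of 𝒜 can be given either parity.

Links are vertices of G. Consecutive links of a triangle are adjacent. The two links through an ordinary crossing are adjacent.

Five links contain a junction:

- f, along the y-axis;
- t₁ and t₂, along the negative and positive x-axis;
- e and ē, along the base and the other side of the stopping triangle.

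They induce the path f–t₁–t₂–e–ē.

### 5.3 Rods

We next draw long straight *rods* that meet only at their ends. On each interior edge of 𝒜, choose two *gate points*, about one third and two thirds of the way along. If the edge carries links, choose midpoints of links.

**Hubs.** For a face F, list all vertices, hinges and gate points on ∂F. For each, also list the two boundary points at distance about 0.1 from it. Add one more point if needed to make the number even. Move the listed points alternately one third and two thirds of the way to o_F. Joining them cyclically by rods gives a star-shaped polygon, the *hub* of F.

Each vertex, hinge or gate point can now be joined by rods to its three associated hub vertices without creating crossings. All these rods have length at least M/3.

**Gates.** Join each gate point to the hubs on both sides. These two rods form a *gate*.

**Legs.** At each hinge, give each of its two links a *leg*, which is a rod from the hinge to a hub outside the triangle.

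- At a hinge interior to an edge of 𝒜, both legs enter the outer face.
- At a corner that is not a junction, both enter one face within the angle vertically opposite the corner.
- In these two cases, if the links are eᵢ,eᵢ₊₁ in order around the triangle, the leg of eᵢ₊₁ comes first.
- At a junction, the leg of ē enters Σ₁ and the leg of e enters Σ₃. The legs of t₁,t₂ enter whichever of Σ₂,Σ₃ is outside the target. Legs in the same Σᵢ enter a single face, and their angles to the positive x-axis increase in the order e,t₁,t₂.

A rod of length ℓ becomes a path in G with between ℓ+1 and ℓ+4 vertices, so either parity is available. Its end vertices are attached as follows.

- Consecutive rods of a hub or gate have adjacent end vertices.
- A leg or gate arriving at a hub vertex is adjacent to just one of the two end vertices there. Choose a hub rod with which it makes an angle less than π.
- The other end of a leg is adjacent to its own link.
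- If a gate point lies on a link, exactly one of the two end vertices there is adjacent to that link.

This defines G in polynomial time.

### 5.4 Degree, girth and rails

A link has two neighbours on its triangle, two legs, and at most one further neighbour. Rod vertices have degree at most 3. So G has maximum degree at most 5.

The links containing a vertex of 𝒜 induce a path. Hence every cycle runs along a whole rod or a whole edge of 𝒜, and the girth is at least g.

To make G bipartite, first 2-colour these short paths. Choose the numbers of links so that the colouring extends along the edges of 𝒜. Extend it to the end vertices of the rods, and then choose the rod parities.

Each triangle K has a cycle of rods around it, its *rail*. Along an edge of 𝒜 on ∂K, the rail follows the hub of the outer face between the two gates of that edge. At a vertex w on ∂K, it goes around w outside K, using the gates nearest w and the hub arcs facing w. By construction:

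**(R)** The rail contains no neighbour of a link of K. The legs of K attach to it in the order of their hinges. At the hinge of eᵢ,eᵢ₊₁, the leg of eᵢ₊₁ precedes that of eᵢ.

## 6. If χ is realizable, then G ∈ USEG

We perturb the nominal drawing slightly. Nominally disjoint pieces stay disjoint, so only nominal contacts need checking.

**Links.** Move the bases of the row triangles onto the lines given by Proposition 5(a). At a junction, use the perturbed passing lines as axes. The stopping line becomes y = x−2δ for some small δ > 0. Put the stopping corner at (3δ,δ) and the hinge of the target at (δ,0).

Next move the hinges of every side onto a very flat outward circular arc, by amounts much smaller than every δ. Each triangle becomes a strictly convex polygon.

Prolong each link at both ends to length 1. Call the two added parts its *tails*. At corners and target hinges, make the tails much shorter than δ, with one exception: at a junction, e continues until it just crosses t₂, near (2δ,0). The remaining length goes to the other end of the link. Tails have length at most about 0.1, so they reach no midpoint of a link. Exactly the prescribed pairs of links now intersect.

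**Legs.** Start each leg on its link's tail, very near the hinge. At a junction, start the leg of e just below t₂ instead.

Away from junctions, the two legs of a hinge diverge from each other and run away from the lines of both links. So each meets only its own link.

At a junction, the leg of ē starts below e and has slope between 0 and 1, so it stays between e and t₂. If the target's legs enter Σ₂, they start near (δ,0) and are steeper than e and ē, so they stay to the left of both. Legs in Σ₃ start in the order t₂,t₁,e from left to right and diverge downwards. All these legs stay to the right of f. There are therefore no extra contacts.

**Rods.** At a gate point on a link, move the common end of the two rods slightly off the link, so that only the prescribed rod crosses it. At a hub vertex, slide the end of the arriving rod slightly along the prescribed hub rod.

Finally, cover each rod by the prescribed number of equally spaced unit segments. The spacing is strictly between 1/2 and 1, so they induce a path. This represents G by unit segments. ∎

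## 7. If G ∈ SEG, then χ is realizable

Fix a segment representation and identify vertices with their segments. For a triangle K with links e₁,…,eₘ, choose hᵢ ∈ eᵢ∩eᵢ₊₁. The links induce a cycle, so h₁⋯hₘ is a simple polygon J_K, with sides [hᵢ₋₁,hᵢ] ⊆ eᵢ.

We use the Jordan curve theorem in this form: two paths in a closed disk whose ends alternate on its boundary must meet.

**Lemma 6.** The polygon J_K is strictly convex. Each leg of K meets its link beyond the corresponding vertex of J_K. A hub lies inside J_K if its face is inside K, and outside J_K otherwise.

*Proof.* By (R), the rail lies in one component Ω of the complement of J_K.

Fix the hinge of eᵢ,eᵢ₊₁. Follow the leg of eᵢ from the rail until it first meets eᵢ, at a point x. Continue along eᵢ towards its side until J_K is reached. The point x lies on no other link.

If eᵢ and eᵢ₊₁ are collinear, then eᵢ∖eᵢ₊₁ is an interval containing x and hᵢ₋₁. In that case x is not beyond hᵢ, and our path misses eᵢ₊₁. The same argument applies to eᵢ₋₁. So the path always ends on [hᵢ₋₁,hᵢ]. Define a second path from the leg of eᵢ₊₁ in the same way, with contact point x′.

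Extend the first path forwards along the rail and down a leg to the side on eᵢ₊₄. Extend the second backwards to the side on eᵢ₋₃. Both lie in the closure of Ω. Their ends alternate, or two ends coincide at hᵢ, so the paths meet.

By (R), they can meet only in eᵢ∩eᵢ₊₁. Hence the two links are not collinear, and x and x′ both lie beyond hᵢ. The segment (hᵢ,x] lies in Ω and in the reflex angle at hᵢ. Thus every angle of J_K on the side of Ω exceeds π. It follows that Ω is the exterior and J_K is strictly convex.

The hubs outside K are connected by gates that avoid the links of K, so they lie in Ω. The hubs inside K likewise lie in a single component. Suppose this component is also Ω.

Take an edge of 𝒜 on ∂K. Its two gates and its inner hub give a path through Ω between two distant sides of J_K. Two legs and an arc of the rail give a disjoint path whose ends alternate with these. This is a contradiction. ∎

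The lemma also locates every leg of another triangle, and every link with no neighbour among the links of K. Each lies on the same side of J_K as a hub to which it is attached.

For s ∈ S, let the *spot* of s be the union of the segments whose links nominally contain s.

**Lemma 7.** After possibly reflecting the plane, every choice of one point from each spot is a faithful copy of S. Its restriction to the row points is a faithful placement.

*Proof.* Consider a partition of S by a line. By Lemma 6, the spots of its two parts lie inside the polygons of the two separating triangles. These convex polygons lie outside each other, so a line separates them. Thus Lemma 3 applies to every choice of points.

The global sign does not depend on the choice, since changing one point leaves some nonzero determinant untouched. Reflect the plane to make this sign positive.

Now consider the lines u×v through pairs of row points. Up to negation, every zero-free sign pattern on them is taken by a witness point. The point chosen for that witness has the same pattern. So Lemma 3 applies again. Its global sign is positive because [u×v,v×w,w×u] = [u,v,w]². ∎

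In particular, the polygon of each row triangle has its nominal orientation.

**The placement.** For a free end u, let φ(u) be the corresponding polygon vertex.

Let u be a junction with target T. The two links next to f on its own triangle lie on opposite sides of J_T. Hence the polygon side on f meets J_T, necessarily on t₁. Let φ(u) be such a point. It lies on both passing polygons.

At the same junction, the base link next to e and the leg of e at u lie on opposite sides of J_T. So e meets J_T between its contacts with these two, at a point z on t₂. By Lemma 6:

**(Z)** The point z lies on the polygon side on e, or on its prolongation beyond the stopping corner.

By Lemma 7, φ is faithful. It remains to show that every row turns strictly left. For a row with no stopping end this is immediate, since its points lie in order on distinct sides of a strictly convex counterclockwise polygon.

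Now let (u₁,u₂,u₃) be a row with a stopping end, and let J be its polygon. Put q = φ(u₂) ∈ J. For i = 1,3, let zᵢ be the point z above if the row stops at uᵢ, and let zᵢ = φ(uᵢ) otherwise.

**Step 1: [z₁,q,z₃] > 0.** Measure the angle θ of a point as seen from q, starting from the forward direction of the side through q. Along J, this angle increases from 0 to π. Let w be the vertex of J at the apex of the row triangle.

If the row passes at u₃, then 0 < θ(z₃) < θ(w). If it stops there, θ lies in this range at the start of the side on e, and increases as we move forwards along e. It cannot reach θ(w), because by Lemma 7 no point of the spot of u₃ is collinear with q and w. By (Z), we again have 0 < θ(z₃) < θ(w).

Symmetrically, θ(w) < θ(z₁) < π. This proves Step 1.

**Step 2: replace zᵢ by φ(uᵢ).** Suppose the row stops at u₃, with target T. Let c₋ and c₊ be the vertices of J_T at the ends of its base, on the negative and positive local x-axis.

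The affine function η(x) = [z₁,q,x] is positive at z₃ by Step 1. By Lemma 7, it is positive at c₋ and negative at c₊. The points c₋, φ(u₃), z₃, c₊ occur in this cyclic order on J_T. By convexity, {η ≤ 0}∩J_T is connected. Hence η(φ(u₃)) > 0.

If the row stops at u₁, repeat the argument with η(x) = [x,q,φ(u₃)].

Every row therefore turns strictly left, and χ is realizable by Proposition 5(b). This proves Theorem 1. ∎

## 8. Polylines

Put κ = k+1. We attach to each vertex of G a gadget that forces it to use all its bends.

### 8.1 Forcing κ traversals

A *chord* of the square [−3,3]² is a polygonal path through its interior with both ends on the boundary. We construct chords in the strip |y| < 1 whose vertices lie alternately in x < −2 and x > 2.

One chord is the *route* and the others are *obstacles*. Each obstacle has a short end piece, its *door*. The rest of it is *solid*. At stage p we maintain these properties:

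1. The route has p segments and avoids all solid parts. Each obstacle has at most p segments.
2. The doors are pairwise disjoint, and each avoids the solid parts of earlier obstacles.
3. All obstacles, and all route vertices except the first two, lie strictly below the line ℓ of the route's first segment.

At stage 1 the route is horizontal and there are no obstacles. We use two operations.

**Doubling (p → 2p, for p ≥ 2).** Make the route an obstacle, with a very short door at its last end. The new route starts parallel to ℓ and slightly above it. It follows one side of this obstacle closely, crosses the door at a single bend, and returns closely along the other side.

**Adding (p → p+1).** Choose a point m on the route near its start. Rotate ℓ slightly about m so that its far end rises, obtaining ℓ′. The new route follows ℓ′ from the opposite side of the square to m, and then follows the old route. Add a straight obstacle parallel to ℓ′ and very slightly below it. Its door runs from the side where the old route started to just past its crossing with ℓ.

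Both operations preserve properties 1–3 when the displacements are small. The binary expansion of κ gives stage κ after at most 2 log₂ κ operations.

The obstacle ends and the corners cut the boundary of the square into *gaps*. Let I and I′ be the gaps containing the start and end of the route. Call a point *left* or *right* if it lies on that side of the square or on a door attached to that side.

**Lemma 8.** At stage p, every path in the square from I to I′ that avoids the solid parts can be cut, at points on doors, into p consecutive pieces that each join a left point and a right point.

*Proof.* Stage 1 is clear. In either operation the new obstacle separates the new I from the new I′. So the path meets its door. Cut the path there.

After doubling, each half, extended along the door, joins the old I to the old I′ and avoids the earlier solid parts. Induction gives p pieces in each half. The cuts lie on earlier doors, hence not on the extension.

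After adding, the first half is one piece. The second half, preceded by part of the door, joins the old I to the old I′ and gives p more pieces. ∎

This proof uses only property 2 and the cyclic order of the ends. It therefore applies in any topological disk with the same data.

### 8.2 The gadget

Superimpose stage κ and a copy rotated by 90°. The gadget for a vertex v of G is the intersection graph of the following polylines.

- Cut the boundary of the square into a cycle of segments, the *wall*. Chord ends are interior points of wall segments. At least ten wall segments lie between any two chord ends or corners.
- Cut each obstacle into its door, a short stub at the other end, and the remaining *body*.
- Cut the vertical route into two short end stubs and a body c.
- Cut the horizontal route into a long initial part v, a short segment y, and a short final stub.
- Add a segment y′ joining y to c.
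- Add a segment v̂ that prolongs the first segment of v outside the square.

Form G′ from disjoint gadgets by joining both v,v̂ to both u,û for every edge uv of G.

A gadget has at most 12 log₂ κ + 8 vertices outside its wall. Each of them has at most one neighbour on the wall and at most ten in other gadgets. Wall vertices have degree at most 4. So G′ satisfies the degree bound of Theorem 2.

**If χ is realizable, then G′ ∈ POLY_k.** In the representation of Section 6, replace each rod by a slightly bent path of segments, so that no two intersecting segments are collinear. Prolong each segment slightly, so that one of its ends lies on no other segment. Place a tiny similar copy of the gadget at that end. The segment serves as v̂ and also prolongs the first segment of v. This represents G′ with at most k bends per polyline.

**If G′ ∈ POLY_k, then G ∈ SEG.** Fix a representation and consider the gadget of v. Take a shortest closed curve that runs through the wall polylines in cyclic order. It is a simple curve J, since nonconsecutive polylines are disjoint and any other self-contact could be shortcut.

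The bodies together with y and y′ form a connected subgraph with no neighbour on the wall. So they lie in one component Ω of the complement of J. On the sphere, the closure of Ω is a disk.

Extend each body through its two end pieces and their wall neighbours until J is first reached. This gives the obstacles and the vertical route as paths in this disk. Their ends have the original cyclic order, and the disjointness in properties 1 and 2 is preserved.

Fix a position y₀ on the polyline v that lies on y. Let u be any neighbour of v in G, and let x ∈ u∩v. Build a path from y₀ in two directions, stopping in each when J is first reached:

- follow y, the final stub and its wall neighbour;
- follow v to x, then u, then v̂, then its wall neighbour.

This *horizontal path* joins I to I′ and avoids the solid parts of the horizontal system. By Lemma 8, it and the vertical route each split into κ pieces.

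Extended along doors, every horizontal piece joins the left and right parts of J. Every vertical piece likewise joins the top and bottom parts. So any two such extended pieces meet. The doors of each system avoid the doors and the path of the other system. Hence the pieces themselves meet, and they can do so only along v and c.

The intersection of one segment of the v-part with one segment of the c-part is convex. It contains no cut point, because the cut points of each path are off the other path. So one pair of segments accounts for at most one of the κ² pairs of pieces.

Since c has at most κ segments, the portion of v between y₀ and x has at least κ segments. Thus y₀ lies on one end segment of v, and x lies on the other. Call the latter s_v. It does not depend on u or x.

For every edge uv of G, each point of u∩v lies in s_u∩s_v. For a non-edge, s_u and s_v are disjoint. The segments s_v therefore represent G, and χ is realizable by Section 7. Together with membership in ∃ℝ [1], this proves Theorem 2. ∎
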